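# A short proof of the Bergweiler–Chyzhykov theorem on the area of escaping sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bergweiler and Chyzhykov proved that if an entire function grows regularly, with positive indicator, away from finitely many rays, then the escaping points of its Julia set form a set of positive area. We give a short proof using only textbook function theory. Its core is an area bound for preimages under iterates, which follows from the mean value inequality and Fubini's theorem. No distortion theorem, covering lemma or result on wandering domains is needed.

## 1. Introduction

For an entire function $F$, let $J(F)$ be its Julia set and $I(F)=\{z:F^n(z)\to\infty\}$ its escaping set. Fix a proximate order, that is, a differentiable function $\rho(r)$ with $\rho(r)\to\rho\in(0,\infty)$ and $\rho'(r)\,r\log r\to0$. Put $V(r)=r^{\rho(r)}$. We write $\log^N$ for the $N$-th iterate of the logarithm and $M(r,g)$ for the maximum modulus of $g$.

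**Theorem 1** (Bergweiler–Chyzhykov [3, Theorems 1.1 and 1.2]). *Let $\theta_1<\dots<\theta_{m+1}=\theta_1+2\pi$, and let $h:\mathbb R\to\mathbb R$ be continuous, and positive on each interval $(\theta_j,\theta_{j+1})$. Let $\varepsilon(r)=1/\log^N r$ for some $N\ge1$. Let $f$ be an entire function such that, as $r\to\infty$,*

$$\log|f(re^{i\theta})|=h(\theta)V(r)+O(\varepsilon(r)V(r))\tag{1}$$

*uniformly for $\theta_j+\varepsilon(r)<\theta<\theta_{j+1}-\varepsilon(r)$, $1\le j\le m$. Let $g\not\equiv0$ be entire with $\log M(r,g)=O(\varepsilon(r)V(r))$, and put $F=fg$. Then $I(F)\cap J(F)$ has positive area.*

Theorem 1.1 of [3] is the case $g=1$. Theorem 1.2 allows different values of $N$ for $f$ and $g$. This is no more general, since both hypotheses weaken as $N$ increases.

The arXiv version of [3] prints the main term of (1) as $h(\theta)r^\rho$, but its proof uses $h(\theta)r^{\rho(r)}$. The latter is the correct reading. Otherwise $f=e^z$ would qualify, with $h=1$, $V=r\log r$ and $N=1$, although $I(e^z)$ has area zero [5, Theorem 7].

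### Earlier work

McMullen [7] proved that $J(\sin(az+b))$ has positive area for $a\ne0$. Aspenberg and Bergweiler [1] extended this to certain functions with bounded singular set, and Sixsmith [8] extended it to exponential sums. See [4, §9.2] for a survey. The only earlier proof of Theorem 1 known to me is the one in [3].

Bergweiler [2] later found a criterion whose proof avoids distortion estimates. It applies to functions of finite order $\rho$ that satisfy $|f(z)|\ge(1+\eta)|z|$ and $|zf'(z)/f(z)|\ge|z|^{\rho/2+\eta}$ near infinity, for some $\eta>0$, outside a set of *finite* logarithmic area. Its more general form in [2] has the same finiteness requirement. This criterion does not cover Theorem 1, because the region on which (1) says nothing has infinite logarithmic area, even for $N=1$.

### What is new

The contribution of this paper is the proof, whose main step is Lemma 2. The table compares its ingredients with those of [3].

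| Task | In [3] | Here |
|---|---|---|
| Area lost at the $n$-th iterate | Univalence and convexity criteria, Koebe distortion, Besicovitch covering | Rouché, mean value inequality, Fubini |
| Estimating $zf'/f$ | Asymptotic evaluation of a Schwarz integral | Gradient bound for a small harmonic function |
| Membership in $J(F)$ | Zheng's theorem on multiply connected Fatou components | Harnack's inequality |
| Exceptional set for $g$ | Cartan-type minimum modulus theorem, Fuchs–Macintyre lemma | Markov's inequality |

The proof uses nothing about $f$ near the rays $\arg z=\theta_j$, not even that $f$ has finite order. It shows that the complement of $I(F)\cap J(F)$ has density $O(\varepsilon(r)^{1/3})$ in $\{r<|z|<2r\}$.

Sections 2 and 3 contain the whole proof of Theorem 1. Section 4 is a supplement, which recovers by the same method the general criterion of [3] and the application to differential equations.

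Several ideas are borrowed. Following orbits that avoid a thin bad set is the strategy of [7] and [3]. Logarithmic area and the change of variables formula are used as in [2]. Deducing membership in the Julia set from expansion in logarithmic coordinates goes back to Eremenko and Lyubich [5]. Bounding a sum of squared derivatives by the area of disjoint images is the classical argument for the convergence of Poincaré series.

## 2. Pulling back area

On $\mathbb C^*=\mathbb C\setminus\{0\}$ we use logarithmic area and logarithmic discs:

$$d\mu=\frac{dx\,dy}{|z|^2},\qquad U(a,t)=\{ae^\tau:|\tau|<t\},\qquad U(a)=U(a,1).$$

In the coordinate $\tau$, the measure $\mu$ is Lebesgue measure. So $\mu(U(a,t))=\pi t^2$ for $t\le\pi$. Note that $b\in U(a)$ if and only if $a\in U(b)$. For a Borel set $X\subset\mathbb C^*$ put

$$\|X\|=\sup_{a\in\mathbb C^*}\mu(X\cap U(a)).$$

This quantity is countably subadditive.

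Write $L_f(z)=zf'(z)/f(z)$. Then $L_{f\circ g}=(L_f\circ g)L_g$ and $L_{fg}=L_f+L_g$, and $|L_f|^2$ is the Jacobian of $f$ with respect to $\mu$.

Let $f$ be any nonconstant entire function. Call $z\in\mathbb C^*$ **regular** for $f$ if $f(z)\neq0$ and $\lambda=L_f(z)$ satisfies

$$|\lambda|\ge2,\qquad |L_f(ze^\tau)-\lambda|\le|\lambda|/2\quad\text{for }|\tau|\le2/|\lambda|.$$

**Lemma 2.** *Let $G$ be a Borel set of regular points, let $X\subset\mathbb C^*$ be a Borel set, and let $n\ge0$. Then*

$$E=\{z:\ f^k(z)\in G\text{ for }0\le k<n,\ \ f^n(z)\in X\}$$

*satisfies $\|E\|\le4\|X\|$.*

*Proof.* Let $z$ be regular and put $\Phi(\tau)=\int_0^\tau L_f(ze^\sigma)\,d\sigma$. Then $f(ze^\tau)=f(z)e^{\Phi(\tau)}$, and $|\Phi(\tau)-\lambda\tau|\le1$ on the circle $|\lambda\tau|=2$. By Rouché's theorem, $\Phi$ takes each value in the open unit disc exactly once inside this circle. The circle has radius at most $1$. So $f$ has a holomorphic inverse branch $U(f(z))\to U(z)$ sending $f(z)$ to $z$.

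Fix $a\in\mathbb C^*$. For $w\in X$ let $Z(w)=\{z\in E\cap U(a):f^n(z)=w\}$. For each $z\in Z(w)$, composing the branches along its orbit gives an inverse branch of $f^n$,

$$\varphi_z:U(w)\to U(z)\subset U(a,2),\qquad\varphi_z(w)=z.$$

For fixed $w$ these branches have disjoint images. Indeed, if $\varphi_z(v)=\varphi_{z'}(v')$, then applying $f^n$ gives $v=v'$. The two branches then agree near $v$, hence on all of $U(w)$, and so $z=z'$.

The mean value inequality for the holomorphic function $\tau\mapsto L_{\varphi_z}(we^\tau)$ on the unit disc gives

$$\frac{\pi}{|L_{f^n}(z)|^2}=\pi|L_{\varphi_z}(w)|^2\le\int_{U(w)}|L_{\varphi_z}|^2\,d\mu=\mu\bigl(\varphi_z(U(w))\bigr).$$

Summing over the disjoint images, we get

$$\pi\sum_{z\in Z(w)}\frac1{|L_{f^n}(z)|^2}\le\mu\{\zeta\in U(a,2):f^n(\zeta)\in U(w)\}.$$

Integrate over $w\in X$, using the change of variables formula on the left and Fubini's theorem on the right:

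$$\pi\,\mu(E\cap U(a))\le\int_{U(a,2)}\mu\{w\in X:f^n(\zeta)\in U(w)\}\,d\mu(\zeta).$$

The set in the integrand is $X\cap U(f^n(\zeta))$, or is empty if $f^n(\zeta)=0$. Hence the right side is at most $4\pi\|X\|$. ∎

Put $\Delta_r=\{z:|z|\ge r\}$.

**Proposition 3.** *Let $\beta:(0,\infty)\to(0,\infty)$ be increasing. Let $G$ be a Borel set of regular points on which $|f(z)|\ge\beta(|z|)$, and let $T=\{z:f^n(z)\in G\text{ for all }n\ge0\}$.*

*(a) For every $r>0$,*

$$\|\Delta_r\setminus T\|\le4\sum_{n\ge0}\|\Delta_{\beta^n(r)}\setminus G\|.$$

*(b) If $\log|f|\le C|L_f|$ on $G$ for some $C>0$, then $T\cap I(f)\subset J(f)$.*

*Proof.* (a) Let $z\in\Delta_r\setminus T$, and let $n$ be least with $f^n(z)\notin G$. Then $f^n(z)\in\Delta_{\beta^n(r)}\setminus G$. Apply Lemma 2 for each $n$ and sum.

(b) Suppose that $z\in T\cap I(f)$ lies in the Fatou set. Then $f^n\to\infty$ uniformly near $z$. So for large $n$ the functions $u_n(\tau)=\log|f^n(ze^\tau)|$ are positive and harmonic in a fixed disc $|\tau|<\eta$. Harnack's inequality gives $|\nabla u_n(0)|\le2u_n(0)/\eta$. On the other hand,

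$$|\nabla u_n(0)|=\prod_{k=0}^{n-1}|L_f(f^k(z))|\ge2^{n-1}\,\frac{u_n(0)}{C},$$

where we used regularity for the first $n-1$ factors and the hypothesis for the last. This is a contradiction for large $n$. ∎

## 3. Proof of Theorem 1

Put $\delta=\varepsilon^{1/3}$ and write $\tau=s+it$. Since $rV'(r)/V(r)=\rho(r)+\rho'(r)\,r\log r\to\rho$, the mean value theorem gives

$$V(re^s)=V(r)\,e^{(\rho+o(1))s}\qquad(r\to\infty),\tag{2}$$

uniformly for bounded $s$. Also $\varepsilon(re^s)\sim\varepsilon(r)$ for bounded $s$, and $\varepsilon(r)=r^{o(1)}$.

Steps 1–3 prove the theorem for $g=1$. Step 4 adds the factor $g$.

**Step 1: the shape of $h$.** By (1) and (2),

$$\frac{\log|f(re^\tau)|}{V(r)}\longrightarrow e^{\rho s}h(t)\qquad(r\to\infty),$$

locally uniformly in the strip $\theta_j<t<\theta_{j+1}$. On any relatively compact subdomain the left side is harmonic for large $r$, because (1) excludes zeros. So the limit is harmonic, which means $h''=-\rho^2h$. In particular the positive function $h$ is concave on $(\theta_j,\theta_{j+1})$. Thus there are $c_j\in\mathbb C^*$ and $\kappa>0$ such that, on this interval,

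$$h(t)=\operatorname{Re}(c_je^{i\rho t}),\qquad h(t)\ge\kappa\min(t-\theta_j,\ \theta_{j+1}-t).\tag{3}$$

**Step 2: points away from the rays are regular.** For a large $r_0$ let

$$S=\bigcup_{j=1}^m\{re^{i\theta}:\ r\ge r_0,\ \ \theta_j+2\delta(r)\le\theta\le\theta_{j+1}-2\delta(r)\}.$$

Let $z=re^{i\theta}$ lie in the $j$-th piece, put $c=c_je^{i\rho\theta}$, and evaluate $\varepsilon,\delta,V$ at $r$. All estimates below are uniform as $z\to\infty$ in $S$.

Since $\varepsilon=o(\delta)$, formula (1) applies at $ze^\tau$ whenever $|\tau|\le\delta$. Together with (2) and (3) it gives

$$\log|f(ze^\tau)|=V\operatorname{Re}(ce^{\rho\tau})+o(\delta V)\qquad(|\tau|\le\delta).\tag{4}$$

Take $\tau=0$. As $\operatorname{Re}c=h(\theta)\ge2\kappa\delta$, we obtain

$$(2\kappa-o(1))\,\delta V\le\log|f(z)|\le O(V).\tag{5}$$

The error term in (4) is a harmonic function of $\tau$, of size $o(\delta V)$ on a disc of radius $\delta$. Its gradient is therefore $o(V)$ for $|\tau|\le\delta/2$. Applying $2\,\partial/\partial\tau$ to (4) yields

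$$L_f(ze^\tau)=(\rho c+o(1))V\qquad(|\tau|\le\delta/2).\tag{6}$$

Here $|c|=|c_j|\neq0$, so $2/|L_f(z)|=O(1/V)=o(\delta)$. Also $\delta V=r^{\rho+o(1)}$. If $r_0$ is large, (5) and (6) therefore show that for some constant $C$,

$$\text{every }z\in S\text{ is regular and satisfies }\ |z|^{\rho/2}\le\log|f(z)|\le C|L_f(z)|.\tag{7}$$

**Step 3: summation.** For $r\ge r_0$, the set $\Delta_r\setminus S$ lies in $m$ sectors of opening $4\delta(r)$. Hence

$$\|\Delta_r\setminus S\|=O(\delta(r)).\tag{8}$$

Let $\beta(r)=\exp(r^{\rho/2})$. For large $r$ we have $\beta(r)\ge2r$. We also have $\delta(\beta(r))\le\delta(r)/2$, because $\log^N\beta(r)/\log^Nr\to\infty$.

By (7), both parts of Proposition 3 apply with $G=S$. For large $r$ we get $T\cap\Delta_r\subset I(f)\cap J(f)$, and so by (8),

$$\bigl\|\Delta_r\setminus(I(f)\cap J(f))\bigr\|=O\Bigl(\sum_{n\ge0}2^{-n}\delta(r)\Bigr)=O(\delta(r)).\tag{9}$$

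Every $U(a)\subset\Delta_r$ has $\mu$-measure $\pi$, and $\delta(r)\to0$. Thus $I(f)\cap J(f)$ has positive area. This proves the theorem for $g=1$.

**Step 4: the factor $g$.** We show that (7) and (8) hold for $F=fg$ once a thin set is removed from $S$.

Let $R$ be a large power of $2$, and let $A_R=\{R/8\le|z|<R/4\}$. We now evaluate $\varepsilon,\delta,V$ at $R$. Their values at $|z|$, for $z\in A_R$, differ from these by bounded factors. Let $b_1,\dots,b_\nu$ be the zeros of $g$ in $|z|<R$, with multiplicity, and put

$$P(\zeta)=\sum_{k=1}^\nu\frac R{|\zeta-b_k|},\qquad H(x)=\frac1{2\pi}\int_0^{2\pi}\bigl|\log|g(xe^{i\theta})|\bigr|\,d\theta.$$

By Jensen's formula and the bound on $M(r,g)$, we have $\nu=O(\varepsilon V)$ and $H(x)=O(\varepsilon V)$ for $1\le x\le R$. The differentiated Poisson–Jensen formula (see [6, Chapter 1]) reads

$$\frac{g'(\zeta)}{g(\zeta)}=\frac1{\pi}\int_0^{2\pi}\frac{Re^{i\theta}\log|g(Re^{i\theta})|}{(Re^{i\theta}-\zeta)^2}\,d\theta+\sum_{k=1}^\nu\left(\frac1{\zeta-b_k}+\frac{\bar b_k}{R^2-\bar b_k\zeta}\right).$$

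It gives

$$|L_g(\zeta)|\le4H(R)+P(\zeta)+\nu=P(\zeta)+O(\varepsilon V)\qquad(|\zeta|\le R/2).\tag{10}$$

Each term of $P$ has $\mu$-integral $O(1)$ over $A_R$. Hence

$$\int_{A_R}\Bigl(P+\bigl|\log|g|\bigr|\Bigr)\,d\mu=O(\varepsilon V)=O(\delta^3V).$$

Let $Y_R$ be the subset of $A_R$ on which the integrand exceeds $\delta^2V$. By Markov's inequality, $\mu(Y_R)=O(\delta)$.

Let $z\in A_R\setminus Y_R$ and $|\tau|\le1/(\delta V)$. Since $P(z)\le\delta^2V$, we have for every $k$

$$|ze^\tau-z|\le\frac{R}{2\delta V}\le\frac{R}{2\delta^2V}\le\frac{|z-b_k|}2.$$

So $P(ze^\tau)\le2P(z)\le2\delta^2V$. By (10) and the definition of $Y_R$,

$$L_g(ze^\tau)=o(V),\qquad\log|g(z)|=o(\delta V).$$

Consequently (5) and (6) hold for $F$ at the points of $S'=S\setminus\bigcup_RY_R$, with (6) restricted to the smaller disc $|\tau|\le1/(\delta V)$. This disc suffices for regularity, because $2/|L_F(z)|=O(1/V)$. So, after increasing $r_0$, (7) holds for $F$ and $S'$.

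Each $U(a)$ meets at most four of the annuli $A_R$, so (8) holds for $S'$ as well. Step 3 used only (7) and (8), and therefore gives (9) for $F$. ∎

**Remark.** The points found satisfy $|F^n(z)|\ge\beta^n(|z|)$. If $F$ has finite order, they lie in the fast escaping set, as in [3]. Indeed, choose $k\ge1$ with $k\rho/2$ greater than the order of $F$. Then $\beta(x^k)\ge M(x,F)^k$ for large $x$, so $|F^n(z)|\ge M^n(|z|^{1/k},F)$ for all $n$.

## 4. Supplement: two further results of [3]

### The general criterion

**Theorem 4** ([3, Theorem 1.4]). *Let $f$ be a transcendental entire function. Let $\alpha,\beta:(0,\infty)\to(0,\infty)$ be continuous, with $\alpha$ decreasing, $\beta$ increasing, and $\sum_n\alpha(\beta^n(r_0))<\infty$ for some $r_0>0$. Let $B$ be the set of $z$ such that*

$$|f(z)|>\beta(|z|),\qquad\operatorname{Re}L_f(z)>64,\qquad\operatorname{Re}L_f(\zeta)>0\ \text{ for }|\zeta-z|<32\left|\frac{f(z)}{f'(z)}\right|.$$

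*Suppose that $B$ has density at least $1-\alpha(r)$ in $\{r/2<|z|<2r\}$ for all large $r$. Then $I(f)$ has positive area. If $f$ has no multiply connected wandering domain, then $I(f)\cap J(f)$ has positive area.*

*Proof.* Let $z\in B$, $\lambda=L_f(z)$ and $|\tau|\le2/|\lambda|$. Then $|ze^\tau-z|\le4|z/\lambda|$, which is one eighth of the radius of the given disc. Schwarz's lemma for $(L_f-\lambda)/(L_f+\bar\lambda)$ gives $|L_f(ze^\tau)-\lambda|\le2|\lambda|/7$. So $z$ is regular.

The density hypothesis gives $\|\Delta_r\setminus B\|=O(\alpha(r))$, and convergence of the series forces $\beta^n(r_0)\to\infty$. Apply Proposition 3(a) with $G=B$ and $r=\beta^k(r_0)$. For large $k$ it gives $\|\Delta_r\setminus T\|<\pi$. Hence the subset $T\cap\Delta_r$ of $I(f)$ has positive area.

For the last assertion we use Baker's theorem [10] that every multiply connected Fatou component of a transcendental entire function is wandering. Under our assumption, all Fatou components are therefore simply connected. Fix $b\in J(f)$, and suppose that a disc of radius $\eta$ about some $z\in T\cap I(f)$ lies in the Fatou set. Each $f^n$ maps it into a simply connected domain omitting $b$. Schwarz's lemma and the one-quarter theorem give $\eta|(f^n)'(z)|\le4|f^n(z)-b|$. So $L_{f^n}(z)$ is bounded, contradicting $|L_{f^n}(z)|\ge2^n$. ∎

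### Differential equations

**Theorem 5** ([3, Theorem 1.3]). *Let $f$ be a transcendental entire solution of a homogeneous linear differential equation with rational coefficients. If its indicator $h$ is positive except at isolated points, then $I(f)\cap J(f)$ has positive area.*

As in [3], the input is the following description of such solutions, due to Steinmetz [9, Theorem 1 and Corollary 1].

1. The function $f$ has completely regular growth of some order $\rho>0$. That is, $\log|f(re^{i\theta})|=(h(\theta)+o(1))r^\rho$ outside a union of discs, where the radii of the discs centred in $|z|\le r$ have sum $o(r)$.

2. There are $q\in\mathbb N$, constants $K,\sigma>0$, angles $\theta_1<\dots<\theta_{m+1}=\theta_1+2\pi$ and polynomials $Q_j$ with the following properties. Put
$$\Omega_j=\{re^{i\theta}:r>1,\ \theta_j+Kr^{-1/q}\log r<\theta<\theta_{j+1}-Kr^{-1/q}\log r\}.$$
Of the zeros $z_k$ of $f$ in $\bigcup_j\Omega_j$, only $O(\log r)$ have modulus at most $r$. In $\Omega_j$, outside the discs $|z-z_k|<|z_k|^{1-\sigma}$,
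$$\log|f(z)|=\operatorname{Re}Q_j(z^{1/q})+O(\log|z|).$$

*Proof of Theorem 5.* Compare the two asymptotic formulas on large circles that miss both families of discs. Since $h$ is finite and vanishes on no interval, the leading term of $Q_j(z^{1/q})$ is $c_jz^\rho$ with $c_j\ne0$, and $h(t)=\operatorname{Re}(c_je^{i\rho t})$ on $(\theta_j,\theta_{j+1})$. There $h$ is nonnegative, hence concave, so (3) holds.

Put $V=r^\rho$ and $\delta(r)=r^{-\gamma}$, where $0<\gamma<\min(\sigma,1/q,\rho/2)$. Define $S$ as in Step 2, and remove those $z$ for which $U(z,2\delta(|z|))$ contains some $z_k$. From each $U(a)$ with $|a|=r$ this removes measure $O(\delta^2\log r)=O(\delta)$. So (8) still holds.

At the remaining points of large modulus, the second asymptotic formula applies to $ze^\tau$ for all $|\tau|\le\delta$. It gives (4), since $r^{\rho-1/q}+\log r=o(\delta V)$. As $\delta V/r^{\rho/2}\to\infty$ and $\delta(\beta(r))/\delta(r)\to0$, the deduction of (7) and (9) from (4) and (8) is the same as in Steps 2 and 3. ∎
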